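\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\eps{\varepsilon}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\tS{\widetilde{\mathcal S}}
\newcommand\tD{\widetilde D}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\sd{\mathbin{\triangle}}

\begin{document}

\title[The Greedy Independent Set via a Cut-off Line]
{A Short Proof of the Jamming Formula for a Random Graph with Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Brightwell, Janson and
Luczak on the limiting density of the random greedy independent set in a
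random graph with given degrees. When the graph is generated by Kim's cut-off
line algorithm, a vertex is chosen exactly when all its labels lie below the
current cut-off. The cut-off corrects its own errors, and so the greedy set
nearly coincides with a set whose vertices are chosen independently. The only
estimates needed are of means and variances. The argument also shows that the
second moment hypothesis for simple graphs can be dropped, which answers a
question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we give a short proof of the theorem of Brightwell, Janson and
Luczak~\cite{BJL} that determines the size of the random greedy independent
set in a random graph with given degrees. As a by-product, we remove one of its
hypotheses.

As in Wormald~\cite{Wormald} and in~\cite{BJL}, the graph is revealed while the
algorithm runs. We reveal it by the \emph{cut-off line algorithm} of
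Kim~\cite{Kim}, in which half-edges carry independent labels and partners are
taken in decreasing order of label; the exponential lifetimes of Janson and
Luczak~\cite{JL1,JL2} are another form of this device. Whether a vertex is
chosen then depends on the past through one number, the cut-off. Our
contribution is to use the fact that this number regulates itself. If it is too
high, more vertices are chosen, and they push it down faster; if it is too low,
fewer are chosen. A deterministic induction of a few lines makes this precise.

\medskip

The \emph{random greedy independent set} $\cS$ of a multigraph is found by
visiting the vertices in uniformly random order and choosing each one that has
no neighbour among those chosen before it. Following~\cite{BJL}, a loop does not
disqualify a vertex. We write $S_\infty=|\cS|$, and $S_\infty(k)$ for the number
of vertices of degree $k$ in $\cS$.

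For each $n$, let $d_1,\dots,d_n$ be non-negative integers with even sum $m$,
and let $n_k$ of them be equal to $k$. Attaching $d_v$ half-edges to vertex $v$
and pairing all $m$ half-edges uniformly at random gives the configuration
multigraph $G^*=G^*(n,(d_i)_1^n)$ of Bollob\'as~\cite{Bollobas}. Its law,
conditioned on having no loops or multiple edges, is that of the uniformly
random simple graph $G=G(n,(d_i)_1^n)$ with these degrees. To pass from $G^*$
to $G$ we use, as does~\cite{BJL}, the following theorem of
Janson~\cite{Janson}: for any sequence of degree sequences,
\begin{equation}\label{janson}
m\to\infty \ \text{ and }\ \sum_v d_v^2=O(m)
\quad\Longrightarrow\quad
\liminf \Pr(G^*\text{ is simple})>0 .
\end{equation}

Here is the main theorem of~\cite{BJL}.

\begin{theorem}[Brightwell, Janson and Luczak]\label{thm.main}
Suppose that $(p_k)_0^\infty$ is a probability distribution with mean
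$\lambda\in(0,\infty)$, and that, as $n\to\infty$,
\begin{equation}\label{hyp}
n_k/n\to p_k\quad\text{for every }k\ge0,
\qquad m/n\to\lambda .
\end{equation}
Exactly one $\tau_\infty\in(0,\infty]$ satisfies
\begin{equation}\label{tau}
\lambda\int_0^{\tau_\infty}
\frac{e^{-2\sigma}}{\sum_k kp_ke^{-k\sigma}}\,d\sigma=1,
\end{equation}
and in $G^*$ we have, with $\pto$ denoting convergence in probability,
\begin{equation}\label{jam}
\frac{S_\infty}{n}\pto s_\infty:=
\lambda\int_0^{\tau_\infty}e^{-2\sigma}\,
\frac{\sum_k p_ke^{-k\sigma}}{\sum_k kp_ke^{-k\sigma}}\,d\sigma .
\end{equation}
If moreover $\sum_k k^2n_k=O(n)$, then \eqref{jam} is also true in $G$.
\end{theorem}

The limit $s_\infty$ is known as the jamming constant. The companion result
of~\cite{BJL} on the degrees of the chosen vertices needs no further work.

\begin{theorem}[Brightwell, Janson and Luczak]\label{thm.degrees}
In both settings of Theorem~\ref{thm.main}, $S_\infty(k)/n\pto p_kq_k$ for
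every $k\ge0$, where
\begin{equation}\label{qk}
q_k:=\lambda\int_0^{\tau_\infty}
\frac{e^{-(k+2)\sigma}}{\sum_j jp_je^{-j\sigma}}\,d\sigma .
\end{equation}
\end{theorem}

It is asked in \cite{BJL} (Remark~1.3 of the arXiv version) whether the
condition $\sum_k k^2n_k=O(n)$ can be omitted. Combining our proof with a
transfer argument of Bollob\'as and Riordan~\cite{BR} shows that it can.

\begin{theorem}\label{thm.simple}
Assume only \eqref{hyp}, with $(p_k)_0^\infty$ and $\lambda$ as above. For every
$\eps>0$ there is $c>0$ such that, in $G$ and for all large $n$,
\[
\Pr\bigl(|S_\infty/n-s_\infty|>\eps\bigr)\le e^{-cn}.
\]
For each fixed $k$, the same is true of $S_\infty(k)/n-p_kq_k$.
\end{theorem}

The jamming constant was found for paths by Flory~\cite{Flory}, and for random
regular graphs by Wormald~\cite{Wormald}. Bermolen, Jonckheere and
Moyal~\cite{BJM} described it for general degrees, under a higher moment
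assumption, through an infinite-dimensional differential equation. The proof
of Theorem~\ref{thm.main} in~\cite{BJL} follows the number of available vertices
of each degree. It computes the drifts of these processes, bounds the associated
martingales, extracts subsequential limits by tightness and Skorokhod coupling,
and solves the resulting infinite system of equations by a time change.

A second approach goes through trees. Dehling, Fleurke and K\"ulske~\cite{DFK}
solved the process on a random tree with independent degrees; see also
Sudbury~\cite{Sudbury}. Krivelevich, M\'esz\'aros, Michaeli and
Shikhelman~\cite{KMMS} showed how to carry such calculations over to finite
graphs. Besides the tree calculation, this requires local convergence of the
graphs, a proof that the algorithm is essentially local, and a correlation
estimate. Their concentration theorem assumes a bound on the growth of the
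number of paths from a random vertex. That bound fails when
$\sum_k k^2p_k=\infty$, a case included in Theorem~\ref{thm.main}.

The proof below uses neither fluid limits nor local limits, and it does not
truncate the degrees. For $G^*$, the inequalities of Markov and Chebyshev
suffice.

\medskip

We next put the formulae into the form in which we shall meet them. Let
$f(y)=\sum_{k\ge1}kp_ky^{k-1}$, so that $0<f(y)\le\lambda$ on $(0,1]$. As $z$
goes down from $1$ to $0$, the integral $\lambda\int_z^1dy/f(y)$ increases
strictly and continuously from $0$ to a value in $[1,\infty]$. Hence
\begin{equation}\label{x}
\lambda\int_{x(t)}^1\frac{dy}{f(y)}=t,\qquad 0\le t\le1,
\end{equation}
defines a continuous, strictly decreasing function $x:[0,1]\to[0,1]$ with
$x(0)=1$. (This function also arises in the tree calculation of~\cite{DFK}.)
Under the substitution $y=e^{-\sigma}$, equation \eqref{tau} says precisely that
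$e^{-\tau_\infty}=x(1)$, so $\tau_\infty$ exists and is unique. The substitution
$y=x(r)$, for which $dr=-\lambda\,dy/f(y)$, gives
\begin{equation}\label{balance}
\sum_k kp_k\int_0^t x(r)^k\,dr
=\lambda\int_{x(t)}^1y\,dy
=\frac\lambda2\bigl(1-x(t)^2\bigr).
\end{equation}
The two substitutions together give
\begin{equation}\label{qx}
\int_0^1x(r)^k\,dr=\lambda\int_{x(1)}^1\frac{y^k}{f(y)}\,dy=q_k,
\qquad\text{while}\qquad
s_\infty=\sum_kp_kq_k .
\end{equation}

For example, if $p_d=1$ with $d\ge3$, then $x(t)=(1+(d-2)t)^{-1/(d-2)}$, and
\eqref{balance} yields Wormald's value
$s_\infty=\frac12\bigl(1-(d-1)^{-2/(d-2)}\bigr)$. For $d=2$ we have
$x(t)=e^{-t}$, and recover Flory's $\frac12(1-e^{-2})$. For the Poisson
distribution, $x(t)=1-\lambda^{-1}\log(1+\lambda t)$ and
$s_\infty=\lambda^{-1}\log(1+\lambda)$.

\medskip

Section~\ref{sec:process} constructs $G^*$ and $\cS$ from independent labels,
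and Section~\ref{sec:estimates} contains two variance calculations.
Section~\ref{sec:comparison} gives the comparison argument, and completes the
proof of Theorems~\ref{thm.main} and~\ref{thm.degrees}.
Section~\ref{sec:simple} is needed only for Theorem~\ref{thm.simple}.

\section{Description of the labelled process}\label{sec:process}

Give each vertex $v$ an \emph{arrival time} $T_v$ and each half-edge a
\emph{label}, all independent and uniform on $(0,1)$. We ignore the null event
that two of these numbers coincide. Fix also a deterministic ordering of the
half-edges. A half-edge is \emph{free} until it is paired. To \emph{serve} a free
half-edge is to pair it with the one of largest label among all the other free
half-edges; we call the latter its \emph{partner}.

Start with $\cS$ empty, and treat the vertices in order of arrival.
\begin{enumerate}
\item[(a)] If some half-edge at the arriving vertex $v$ is already paired,
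  skip $v$.
\item[(b)] Otherwise add $v$ to $\cS$, and repeatedly serve the first free
  half-edge at $v$ until $v$ has none left.
\end{enumerate}
After the last arrival, repeatedly serve the first free half-edge until all are
paired. This is the process of~\cite{BJL}, with partners supplied by the rule
of~\cite{Kim}.

Put $X_0=1$ and, for $1\le j\le m/2$, let $X_j$ be the label of the partner in
the $j$th pair. We call $X_j$ the \emph{cut-off} after $j$ pairings. Every
half-edge still free at that stage has label less than $X_j$; in particular,
$X_0>X_1>\cdots$.

\begin{lemma}\label{Llaw}
The pairing produced is uniform and independent of the arrival times, and $\cS$
is the greedy independent set of the resulting multigraph $G^*$ for the order of
arrival. The ratios $X_j/X_{j-1}$ are independent, with
\begin{equation}\label{ratio}
\Pr(X_j/X_{j-1}\le y)=y^{m-2j+1},\qquad 0\le y\le1 .
\end{equation}
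\end{lemma}

\begin{proof}
Let $\cF_j$ be generated by the arrival times, the first $j$ pairs and
$X_1,\dots,X_j$. We claim that, given $\cF_j$, the labels of the $m-2j$ free
half-edges are independent and uniform on $(0,X_j)$. This is true for $j=0$;
suppose it is true for $j-1$. The half-edge served next is determined by
$\cF_{j-1}$, so its $m-2j+1$ possible partners have conditionally independent
uniform labels on $(0,X_{j-1})$. The position of their maximum is uniform, its
value $X_j$ satisfies \eqref{ratio}, and given this position and value the other
labels are independent and uniform on $(0,X_j)$. This proves the claim.

Since \eqref{ratio} holds conditionally on $\cF_{j-1}$, the ratios are
independent. Since each partner is conditionally uniform, every complete pairing
has probability $1/(m-1)!!$ given the arrival times.

Finally, when $v$ arrives, the pairs already formed are exactly the edges of
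$G^*$ that meet earlier members of $\cS$. So $v$ is skipped if and only if it has
a neighbour among those vertices.
\end{proof}

Let $Y_v$ be the largest label at $v$, with $Y_v=0$ if $d_v=0$. The $2n$
variables $T_v$ and $Y_v$ are independent, and
\begin{equation}\label{Y}
\Pr(Y_v<y)=y^{d_v},\qquad 0<y\le1 .
\end{equation}
Let $J_v$ be the number of pairs formed before $v$ arrives, and let
$C_v=X_{J_v}$ be the cut-off that $v$ meets. Let $L$ be the number of loops in
$G^*$, and put
\[
D_t=\sum_{v\in\cS:\,T_v<t}d_v,\qquad 0\le t\le1 .
\]

\begin{lemma}\label{Lcut}
We have $\cS=\{v:Y_v<C_v\}$, and $0\le D_{T_v}-J_v\le L$ for every $v$.
\end{lemma}

\begin{proof}
If all half-edges at $v$ are free on its arrival, then their labels are less
than $C_v$. If not, one of them was the partner in the $j$th pair for some
$j\le J_v$, and its label is $X_j\ge C_v$. For the second assertion, each
$w\in\cS$ forms on arrival $d_w$ pairs, less one for each loop at $w$.
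\end{proof}

\section{Estimates}\label{sec:estimates}

From now on we assume \eqref{hyp}, and take $n$ large enough that $m\ge2$. Let
$\Delta=\max_vd_v$. Then
\begin{equation}\label{l1}
\sum_k(k+1)\Bigl|\frac{n_k}n-p_k\Bigr|\to0
\qquad\text{and}\qquad \Delta=o(n).
\end{equation}
The first statement is Scheff\'e's lemma. The second follows from it, because
$\Delta\le K+\sum_{k>K}kn_k$ for every $K$. Hence
$\E L=\sum_v\binom{d_v}2/(m-1)\le\Delta=o(m)$, and Markov's inequality gives
\begin{equation}\label{loops}
L/m\pto0 .
\end{equation}

We use a standard remark twice. Let $F$ be continuous on $[0,1]$, and choose a
grid $0=t_0<\dots<t_\ell=1$ such that $F$ oscillates by at most $\delta$ on each
$[t_{i-1},t_i]$. Every monotone function $F_n$ on $[0,1]$ then satisfies
\begin{equation}\label{grid}
\sup_t|F_n(t)-F(t)|\le\delta+\max_i|F_n(t_i)-F(t_i)| .
\end{equation}
So if random monotone functions converge in probability to $F$ at each point,
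they do so uniformly.

The first lemma is a weak form of Kim's cut-off line lemma~\cite{Kim}.

\begin{lemma}\label{Lalpha}
$\displaystyle
\alpha:=\max_{0\le j\le m/2}\bigl|X_j^2-(1-2j/m)\bigr|\pto0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Llaw}, $\E X_j^r=\prod_{i=1}^j\frac{m-2i+1}{m-2i+1+r}$ for $r>0$.
For $r=2$ and $r=4$ the product telescopes:
\[
\E X_j^2=\frac{m-2j+1}{m+1},\qquad
\E X_j^4=\frac{(m-2j+1)(m-2j+3)}{(m+1)(m+3)} .
\]
Fix $t\in[0,1]$ and take $j=\lfloor tm/2\rfloor$. These moments tend to $1-t$
and $(1-t)^2$, so $X_{\lfloor tm/2\rfloor}^2\pto1-t$ by Chebyshev's inequality.
Now apply \eqref{grid}.
\end{proof}

Next, replace the random cut-off in Lemma~\ref{Lcut} by the curve \eqref{x},
and define
\[
\tS=\{v:Y_v<x(T_v)\},\qquad
\tD_t=\sum_{v\in\tS:\,T_v<t}d_v .
\]
The set $\tS$ need not be an independent set of $G^*$. Its advantage is that the
membership of $v$ depends only on $(T_v,Y_v)$.

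\begin{lemma}\label{Lbeta}
$\displaystyle
\beta:=\sup_{0\le t\le1}\bigl|x(t)^2-(1-2\tD_t/m)\bigr|\pto0$.
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{Y}, \eqref{l1} and \eqref{balance},
\[
\E\tD_t=\sum_kkn_k\int_0^tx(r)^k\,dr
=\frac m2\bigl(1-x(t)^2\bigr)+o(m).
\]
The vertices contribute independently, so
$\Var\tD_t\le\sum_vd_v^2\le\Delta m=o(m^2)$. Apply Chebyshev's inequality and
then \eqref{grid}.
\end{proof}

\section{Comparison: proof of Theorem~\ref{thm.main}}\label{sec:comparison}

Collect the errors by setting
\begin{equation}\label{eta}
\rho=\alpha+\beta+2L/m,\qquad \eta=2\rho+2\Delta/m .
\end{equation}
By Section~\ref{sec:estimates}, $\eta\pto0$. The next lemma is the heart of the
proof, and it involves no probability.

\begin{lemma}\label{Lcompare}
For every vertex $v$, we have $|x(T_v)^2-C_v^2|\le\eta$.
\end{lemma}

\begin{proof}
Let $Z_t=2(D_t-\tD_t)/m$. By Lemma~\ref{Lcut}, $C_v^2$ is within $\alpha+2L/m$
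of $1-2D_{T_v}/m$. Also $x(T_v)^2$ is within $\beta$ of $1-2\tD_{T_v}/m$.
Subtracting,
\begin{equation}\label{key}
\bigl|x(T_v)^2-C_v^2-Z_{T_v}\bigr|\le\rho .
\end{equation}

The process $Z$ starts at $0$ and changes only when a vertex arrives. Its value
just before the arrival of $v$ is $Z_{T_v}$. It then goes up by $2d_v/m$ if
$v\in\cS\setminus\tS$, goes down by $2d_v/m$ if $v\in\tS\setminus\cS$, and
otherwise does not move.

If $Z_{T_v}>\rho$, then $C_v<x(T_v)$ by \eqref{key}. Thus $v\in\cS$ implies
$v\in\tS$, by Lemma~\ref{Lcut}, and $Z$ cannot go up. If $Z_{T_v}<-\rho$, then
$C_v>x(T_v)$, so $v\in\tS$ implies $v\in\cS$, and $Z$ cannot go down. Each step
has size at most $2\Delta/m$, so induction over the arrivals gives
$|Z_t|\le\rho+2\Delta/m$ for all $t$. The lemma now follows from \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.degrees}]
For $\delta>0$, let $B_\delta$ be the number of vertices $v$ with
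$|Y_v^2-x(T_v)^2|\le\delta$. If $v$ belongs to just one of $\cS$ and $\tS$, then
$Y_v$ lies between $C_v$ and $x(T_v)$. So Lemma~\ref{Lcompare} shows that
\begin{equation}\label{symdiff}
|\cS\sd\tS|\le B_\delta\qquad\text{whenever }\eta\le\delta .
\end{equation}

Let $\omega(\delta)=\sup\{|t-t'|:|x(t)^2-x(t')^2|\le2\delta\}$. Since $x^2$ is
continuous and strictly decreasing on $[0,1]$, its inverse is uniformly
continuous, and $\omega(\delta)\to0$ as $\delta\to0$. Given $Y_v$, the vertex $v$
is counted by $B_\delta$ only if the uniform variable $T_v$ falls in a certain
set of diameter at most $\omega(\delta)$. Hence
\begin{equation}\label{EB}
\E B_\delta\le\omega(\delta)n ,
\end{equation}
and so $\E|\cS\sd\tS|/n\le\omega(\delta)+\Pr(\eta>\delta)$. Letting
$n\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{close}
|\cS\sd\tS|/n\pto0 .
\end{equation}

The events $\{v\in\tS\}$ are independent, and by \eqref{Y} and \eqref{qx} they
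have probabilities $q_{d_v}$. Thus $|\tS|$ has variance at most $n$ and, by
\eqref{l1} and \eqref{qx}, mean $\sum_kn_kq_k=s_\infty n+o(n)$. So
$|\tS|/n\pto s_\infty$, and \eqref{close} gives \eqref{jam}. Counting only the
vertices of degree $k$ gives $S_\infty(k)/n\pto p_kq_k$ in the same way. This
proves both theorems for $G^*$.

The arrival times are independent of $G^*$, so conditioning on $G^*$ being simple
turns $\cS$ into the random greedy independent set of $G$. If
$\sum_kk^2n_k=O(n)$, then by \eqref{janson} this conditioning multiplies
probabilities by at most a constant, and convergence in probability is
preserved.
\end{proof}

\section{Without a second moment}\label{sec:simple}

We now prove Theorem~\ref{thm.simple}. The strategy is that of Bollob\'as and
Riordan~\cite{BR}: an exponentially small probability stays exponentially small
after conditioning on simplicity. The following lemma is theirs; we include a
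proof for completeness.

\begin{lemma}\label{Lsimple}
Under \eqref{hyp}, $\Pr(G^*\text{ is simple})=e^{-o(n)}$.
\end{lemma}

\begin{proof}
Put $a=(1-p_0)/2$, so that $0<a\le\lambda/2$, and fix $0<\gamma<a/2$. By
\eqref{l1}, there is $K$ with $\sum_{k>K}kn_k\le\gamma n$ for all large $n$. Call
a vertex \emph{heavy} if its degree exceeds $K$, and \emph{light} if its degree
lies in $[1,K]$.

Generate the pairing by first matching the half-edges at heavy vertices, one at
a time, each with a uniformly random other free half-edge. There are at most
$\gamma n$ such steps. For large $n$, at least $n-n_0-2\gamma n\ge an$ light
vertices remain untouched throughout. So each step reaches a previously
untouched light vertex with conditional probability at least
$an/m\ge a/(2\lambda)$.

If every step does so, then $G^*$ is simple provided that the remaining
half-edges form a simple graph. These number at least $an$, with at most $K$ at
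any vertex. By \eqref{janson}, applied to the worst such degree sequence for each
$n$, this has probability at least some $c_K>0$ for large $n$. Hence
$\Pr(G^*\text{ is simple})\ge c_K\bigl(a/(2\lambda)\bigr)^{\gamma n}$, and
$\gamma$ may be taken arbitrarily small.
\end{proof}

Call an event in the process of Section~\ref{sec:process} \emph{rare} if, for
some $c>0$, its probability is at most $e^{-cn}$ for all large $n$. We use
Hoeffding's inequality~\cite{Hoeffding}: a sum $W$ of $N$ independent variables
with values in $[0,K]$ satisfies
$\Pr(|W-\E W|\ge u)\le2e^{-2u^2/(NK^2)}$ for all $u>0$.

\begin{lemma}\label{Lrare}
For every $\delta>0$, the events $\{\alpha>\delta\}$ and $\{\beta>\delta\}$ are
rare.
\end{lemma}

\begin{proof}
Put $M=m/2$. By \eqref{grid}, it is enough to show, for fixed $t\in[0,1]$ and
$\gamma>0$, that the events $|\tD_t-\E\tD_t|>2\gamma n$ and
$|X_{\lfloor tM\rfloor}^2-(1-t)|>\gamma$ are rare.

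For the first, choose $K$ with $\sum_{k>K}kn_k\le\gamma n$ for large $n$. The
vertices of degree above $K$ contribute between $0$ and $\gamma n$ to $\tD_t$,
and Hoeffding's inequality applies to the rest.

For the second, we may assume $0<t<1$, since $t=0$ is trivial and $t=1$ follows
by monotonicity. By Lemma~\ref{Llaw}, the variables $X_i^2/X_{i-1}^2$ are
independent, with distribution functions $y^{M-i+1/2}$. Now let
$V_1>\dots>V_N$ be $N$ independent uniform points of $(0,1)$ arranged in
decreasing order, and put $V_0=1$. The ratios $V_i/V_{i-1}$ are likewise
independent, with distribution functions $y^{N-i+1}$. So, for $1\le j<M$, the
variable $X_j^2$ lies stochastically between $V_j$ for $N=M-1$ and $V_j$ for
$N=M$. Moreover, $\Pr(V_j>y)=\Pr(\Bin(N,1-y)\ge j)$. With
$j=\lfloor tM\rfloor$, Hoeffding's inequality therefore shows that
$\Pr(|V_j-(1-t)|>\gamma)$ is exponentially small for both values of $N$.
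\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.simple}]
Choose $\delta>0$ with $\omega(\delta)\le\eps/3$. Both $B_\delta$ and $|\tS|$ are
sums of $n$ independent indicators. By \eqref{EB}, Hoeffding's inequality and
Lemma~\ref{Lrare}, outside a rare event we have
\[
\alpha,\beta\le\delta/5,\qquad
B_\delta\le\eps n/2,\qquad
\bigl||\tS|-s_\infty n\bigr|\le\eps n/2 .
\]
If in addition $G^*$ is simple, then $L=0$, so \eqref{eta} gives $\eta\le\delta$
for large $n$, and \eqref{symdiff} gives $|S_\infty-s_\infty n|\le\eps n$. Thus
the event that $G^*$ is simple and $|S_\infty/n-s_\infty|>\eps$ is rare. Dividing
its probability by $\Pr(G^*\text{ is simple})=e^{-o(n)}$ gives the required
bound. For $S_\infty(k)$, count only the vertices of degree $k$ in $\tS$.
\end{proof}

\end{document}
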